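# A short proof of the Mao–Rudelson–Tikhomirov graph matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Rudelson and Tikhomirov gave an $\tilde O(n^2)$-time algorithm that exactly matches two correlated Erdős–Rényi graphs at noise level $(\log\log n)^{-6-\delta}$. We give a short, self-contained proof of their theorem, with the same algorithm, parameters and failure probability. It rests on two elementary lemmas: one computes the expectations, and the other gives concentration. The same proof shows that the algorithm's sparsification step is unnecessary. With other parameter choices, it also lowers the required average degree from $(\log n)^{13}$ to $\log n\,(\log\log n)^{O(1)}$.

## 1. The theorem

Throughout, $L=\log n$ and $\lambda=\log\log n$.

### Model

Let $p\in(0,1/2]$ and $\alpha\in[0,1-p]$. Obtain graphs $G$ and $G'$ on $[n]$ from a common $G(n,\frac p{1-\alpha})$ parent graph by deleting each edge with probability $\alpha$, independently over edges and over the two graphs. We observe $G'$ and the graph $G^{\pi^*}$ obtained by relabelling $G$ with an unknown permutation $\pi^*$. The task is to recover $\pi^*$.

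### The algorithm of [1]

Fix $\delta\in(0,0.1)$. Let $\beta$ be the least number such that $\beta\ge\lambda^{-6-\delta}$ and $\beta n/2$ is an integer, and put $\gamma=\beta/\lambda$. There are two further integer parameters, $m$ and $\omega$.

Write $d(v,J)$ for the number of neighbours of $v$ in the set $J$ in the first input graph. Put
$$\sigma(v,J)=\operatorname{Sign}\big(d(v,J)-p|J|\big),\qquad\text{where }\operatorname{Sign}(0)=1.$$
Primes denote the corresponding objects in the second graph. One *round* consists of the following steps, the first four of which are carried out in both graphs.

1. Split the vertices uniformly at random into sets $A,B,C$ of sizes $(1-\beta)n$, $\beta n/2$, $\beta n/2$. The two graphs are split independently.
2. Let $F$ be the distribution function of $\mathrm{Bin}(|A|,p)$. For $k\in[m]$, set
$$Q_k=\big\{v\in A:\ (k-1)/m<F(d(v,A))\le k/m\big\}.$$
3. Give each $v\in B$ the *label* $(\sigma(v,Q_k))_{k\in[m]}$. For $s\in\{\pm1\}^m$, let $R_s$ be the set of vertices with label $s$.
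4. Choose a uniformly random $I\subseteq\{\pm1\}^m$ of size $\omega$, the same for both graphs. This is the *sparsification*. The *signature* of $i\in C$ is $(\sigma(i,R_s))_{s\in I}$.
5. Test each pair $(i,j)\in C\times C'$ by computing the Hamming distance $H(i,j)$ between the two signatures. The pair *passes* if $H(i,j)<\frac\omega2(1-\gamma)$, and *fails* otherwise.

Run $T=\lfloor L^2/\beta^4\rfloor$ rounds with independent random choices, and match $i$ with $j$ if $(i,j)$ never fails a test. Return the result if it is a bijection, and "error" otherwise.

This $T$ is the number of rounds used in the proof in [1, §3.5]. The description in [1, §2.2] has $\lambda^2/\beta^4$, which is a misprint: with so few rounds, $n^{1-o(1)}$ vertices would typically never be tested.

**Theorem 1** (Mao, Rudelson and Tikhomirov [1]). *Let $n\ge n_0(\delta)$, $np\ge L^{13}$ and $\alpha\le\lambda^{-6-\delta}$. With $m=\lfloor6\log_2L\rfloor$ and $\omega=\lfloor L^{1+2\delta}\rfloor$, the algorithm runs in time $\tilde O(n^2)$ and returns $\pi^*$ with probability at least $1-n^{-L^{\delta/4}}$.*

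### Previous work

Before [1], polynomial-time algorithms covering this range of densities required $\alpha$ to be at most a negative power of $\log n$ [2, 3]. For sparse graphs, [2] allowed a negative power of $\log\log n$.

Later work reaches constant noise with different algorithms:

- Mao, Rudelson and Tikhomirov [4] allow small constant $\alpha$, in expected time $n^{2+o(1)}$, when $np\le n^{c/\lambda}$.
- Mao, Wu, Xu and Yu [5] obtain polynomial time when the squared edge correlation exceeds Otter's constant.
- Ding and Li [6] obtain polynomial time at any constant correlation when $np=n^{\Omega(1)}$.
- Cheng, Wang and Ying [7] obtain time $n^{2+o(1)}$ above Otter's threshold when $np$ is polylogarithmic.

None of these results contains Theorem 1, which gives time $\tilde O(n^2)$ up to $p=1/2$ with superpolynomially small failure probability. I know of no proof of it other than the original.

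### What is new

We prove the following more general statement.

**Theorem 2.** *Let $n\ge n_0(\delta)$ and $\alpha\le\lambda^{-6-\delta}$. Suppose that*
$$L\lambda^{15}\le\omega\le L^2,\qquad \omega\le2^m\le L^6,\qquad np\ge2^m\lambda^{71}.$$
*Then the algorithm runs in time $\tilde O(n^2)$ and returns $\pi^*$ with probability at least $1-\exp(-\omega/\lambda^{15})$.*

For large $n$, the parameters of Theorem 1 satisfy these conditions and have $\omega/\lambda^{15}\ge L^{1+\delta/4}$. So Theorem 1 is a special case.

Alternatively, take $m=\lceil\log_2(L\lambda^{15})\rceil$ and $\omega=2^m$, so that there is no sparsification. The algorithm then succeeds with probability at least $1-1/n$ whenever
$$np\ge2\log n\,(\log\log n)^{86}.$$
This is within a power of $\log\log n$ of the connectivity threshold, below which exact recovery is impossible. It answers the question in [1, §2.3] about improving the degree assumption, and the question there about omitting sparsification. We keep the vertex splitting and the noise exponent of [1].

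The main contribution is the proof. The argument in [1] uses fifteen lemmas, besides standard tools. It decouples vertex degrees in blocks, proves a combinatorial sparsification lemma, conditions on the edges into the overlaps $R_s\cap R'_t$, and estimates the resulting conditional sign correlations by a case analysis. Two observations replace these arguments.

- **Each edge variable affects at most two terms of each sum we need.** An edge has two endpoints, and a vertex lies in at most one $R_s$ and at most one $R'_t$. By Cauchy–Schwarz, such sums concentrate almost as well as independent sums. The overlaps $R_s\cap R'_t$ with $s\ne t$ therefore never need to be examined.
- **One inequality serves all three stages.** Two standardized neighbour counts with correlation $r$ fall on opposite sides of a threshold with probability at most about $\frac12\sqrt{1-r}$. This is small when $r$ is near $1$, and is still below $\frac12$ when $r$ is small and positive.

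## 2. Two lemmas

We quote two facts from Hoeffding [8].

- **(H1)** If $Y\in[0,1]$, then $\mathbb Ee^{a(Y-\mathbb EY)}\le e^{a^2/8}$ for all real $a$.
- **(H2)** If $S$ is the sum of $N$ values sampled uniformly without replacement from a list of numbers in $[0,1]$, then $\mathbb P(|S-\mathbb ES|\ge t)\le2e^{-2t^2/N}$.

Functions of finitely many independent variables form a *read-2 family* if each variable is an argument of at most two of them. The next lemma is a form of the read-$k$ tail bound of Gavinsky, Lovett, Saks and Srinivasan [9]. Inequality (1) in its proof is a case of Finner's inequality [10].

**Lemma 3.** *If $Y_1,\dots,Y_N\in[0,1]$ form a read-2 family with sum $S$, then for all $t>0$,*
$$\mathbb P(|S-\mathbb ES|\ge t)\le2e^{-t^2/N}.$$

*Proof.* Every nonnegative read-2 family $(h_k)$ satisfies
$$\mathbb E\prod_kh_k\le\prod_k(\mathbb Eh_k^2)^{1/2}.\tag{1}$$
To see this, integrate out one variable $\xi$. At most two factors depend on it, so Cauchy–Schwarz gives $\mathbb E_\xi\prod_kh_k\le\prod_k(\mathbb E_\xi h_k^2)^{1/2}$. The new factors form a read-2 family in the remaining variables and have the same second moments as the $h_k$. Repeating this gives (1).

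Take $h_k=e^{a(Y_k-\mathbb EY_k)}$. By (1) and (H1), $\mathbb Ee^{a(S-\mathbb ES)}\le e^{Na^2/4}$. Now apply Markov's inequality with $a=\pm2t/N$. ∎

The algorithm does not use vertex names, so from now on we assume that $\pi^*$ is the identity. Let $\xi_{uv}=(X_{uv},X'_{uv})$ be the pair of indicators of the edge $uv$ in $G$ and in $G'$. These *edge variables* are independent over unordered pairs $uv$. Since $\mathbb EX_{uv}X'_{uv}=p(1-\alpha)$, the two indicators have correlation $\rho=1-\alpha/(1-p)\in[0,1]$. For nonempty vertex sets $J,J'$, define
$$r(J,J')=\rho\,\frac{|J\cap J'|}{\sqrt{|J|\,|J'|}}\in[0,1].$$

The second lemma combines Lindeberg's replacement method [11] with the rotation argument behind Sheppard's formula [12]. Passing to Gaussians in this way is the usual approach to the noise sensitivity of majority.

**Lemma 4.** *Fix a vertex $v$ and sets $J,J'\subseteq[n]\setminus\{v\}$ with $p|J|,\,p|J'|\ge D\ge1$. Put*
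$$Z=\frac{d(v,J)-p|J|}{\sqrt{p(1-p)|J|}},\qquad Z'=\frac{d'(v,J')-p|J'|}{\sqrt{p(1-p)|J'|}}.$$
*Let $g$ be standard normal. For every real $x$, with absolute implied constants,*

*(a) $\ \mathbb P(Z\ge x)=\mathbb P(g\ge x)+O(D^{-1/8})$;*

*(b) $\ \mathbb P\big(\operatorname{Sign}(Z-x)\ne\operatorname{Sign}(Z'-x)\big)\le\frac12\sqrt{1-r(J,J')}+O(D^{-1/8})$.*

By (a), the sign $\sigma(v,J)$ takes each value with probability $\frac12+O(D^{-1/8})$, and every atom of $\mathrm{Bin}(|J|,p)$ has mass $O(D^{-1/8})$.

*Proof.* Let $r=r(J,J')=\mathbb EZZ'$ and $\theta=\arccos r\in[0,\pi/2]$. Let $(b,\phi)$ be the polar coordinates of a standard Gaussian point in the plane, and set
$$g=b\cos\phi,\qquad g'=b\cos(\phi-\theta).$$
Then $(g,g')$ is a centred Gaussian vector with the same covariance as $(Z,Z')$.

Given $b$, the angle $\phi$ is uniform. The event $\{g\ge x\}$ is an arc of angles, possibly empty or full, and $\{g'\ge x\}$ is the same arc rotated by $\theta$. Their symmetric difference has length at most $2\theta$. Hence
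$$\mathbb P\big(\operatorname{Sign}(g-x)\ne\operatorname{Sign}(g'-x)\big)\le\frac\theta\pi\le\frac{\sin(\theta/2)}{\sqrt2}=\frac12\sqrt{1-r}.$$
The second inequality follows from concavity, since it is an equality at $\theta=0$ and $\theta=\pi/2$.

It remains to compare $(Z,Z')$ with $(g,g')$. Write $(Z,Z')=\sum_{u\in J\cup J'}W_u$, where $W_u$ is the centred contribution of $\xi_{uv}$. These vectors are independent, with $|W_u|\le2D^{-1/2}$ and $\sum_u\mathbb E|W_u|^2=2$. Thus $\sum_u\mathbb E|W_u|^3\le4D^{-1/2}$.

Replace the $W_u$, one at a time, by independent centred Gaussian vectors with the same covariances. The replacement of $W_u$ has third absolute moment $O((\mathbb E|W_u|^2)^{3/2})=O(\mathbb E|W_u|^3)$. Let $h$ be a smooth function with third derivatives bounded by $M$. At each replacement, the Taylor terms of $h$ of order at most two have equal expectations. Therefore
$$\mathbb Eh(Z,Z')=\mathbb Eh(g,g')+O(MD^{-1/2}).$$

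Each event in the lemma has the form $(Z,Z')\in U$, where the boundary of $U$ lies in the two lines $z=x$ and $z'=x$. Smoothing at scale $\eta$ gives functions $0\le h_-\le\mathbf 1_U\le h_+\le1$ that have $M=O(\eta^{-3})$ and agree at distance greater than $\eta$ from these lines. Since $g$ and $g'$ are each standard normal, $\mathbb E(h_+-h_-)(g,g')=O(\eta)$. So the probabilities of $U$ under the two laws differ by $O(\eta+\eta^{-3}D^{-1/2})$. Take $\eta=D^{-1/8}$. ∎

## 3. Proof of Theorem 2

All asymptotic estimates are uniform in the parameters other than $\delta$. Put $\varepsilon=\lambda^{-8}$. The hypotheses give
$$m=O(\lambda),\qquad m^6\beta=o(1),\qquad\rho=1-O(\beta),\qquad\lambda^{-7.1}\le\gamma=o(\beta),\qquad\varepsilon=o(\gamma).$$
We apply Lemma 4 only to sets of size at least $\beta n/2^{m+2}$. For these we may take $D=\lambda^{64}$, so its error term is always $O(\varepsilon)$.

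Call an event *negligible* if its probability is at most
$$q=2\exp(-\gamma^2\omega/16).$$
Consider a sum covered by Lemma 3 or by (H2). Outside a negligible event:

- if it has at most $n$ terms, it is within $n^{2/3}$ of its mean, because $n^{1/3}\ge\omega$;
- if it has $\omega$ terms, it is within $\gamma\omega/4$ of its mean.

We analyse one round, discarding negligible events as we go. When we argue conditionally, the discarded event is that the conditioning assumptions hold and the conclusion fails. This event is negligible unconditionally, so estimates obtained under different conditionings can be combined by a union bound.

By (H2), we may assume that
$$|B\cap B'|=(1+o(1))\,\beta^2n/4.\tag{2}$$
Fix the two splits with this property.

### Stage 1: the sets $Q_k$

For $1\le k<m$, let $t_k$ be the least integer with $F(t_k)>k/m$. Put $t_0=0$ and $t_m=n$. Then
$$Q_k=\{v\in A:\ t_{k-1}\le d(v,A)<t_k\},$$
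and the same cutoffs define $Q'_k$.

For $v\in A$, the degree $d(v,A)$ is binomial with $|A|-1$ trials. Adding one more trial shows that
$$F(t_k-1)\le\mathbb P\big(d(v,A)<t_k\big)\le F(t_k).$$
This interval also contains $k/m$. Its length is a binomial atom, hence $O(\varepsilon)$. So $\mathbb P(v\in Q_k)=1/m+O(\varepsilon)$, and likewise in $G'$.

For $v\in A\cap A'$, the sets $A\setminus\{v\}$ and $A'\setminus\{v\}$ have equal size and $r=1-O(\beta)$. If $v\in Q_k\setminus Q'_k$, then one of the two cutoffs $t_{k-1},t_k$ separates $d(v,A)$ from $d'(v,A')$. By Lemma 4(b), this has probability $O(\sqrt\beta)$.

Since $|A\cap A'|\ge(1-2\beta)n$, each of $|Q_k|$, $|Q'_k|$ and $|Q_k\cap Q'_k|$ therefore has mean $n/m+O(n\sqrt\beta)$. Each is a sum over vertices $v$ of an indicator that depends only on the edge variables at $v$. An edge has two endpoints, so Lemma 3 applies. Thus we may assume that, for every $k$, all three sizes equal $n/m+O(n\sqrt\beta)$. In particular,
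$$|Q_k|,\,|Q'_k|\ge\frac n{2m},\qquad r(Q_k,Q'_k)=1-O(m\sqrt\beta).\tag{3}$$

### Stage 2: the sets $R_s$

*Sizes.* Condition only on the induced graph $G[A]$, assuming that all $|Q_k|\ge n/(2m)$. The signs $\sigma(v,Q_k)$, for $v\in B$ and $k\in[m]$, depend on disjoint sets of unexposed edges of $G$. They are therefore independent. By Lemma 4(a), each $v\in B$ receives a given label with probability $(\frac12+O(\varepsilon))^m=(1+o(1))2^{-m}$. The same holds in $G'$, conditioning only on $G'[A']$. By Lemma 3, we may assume that
$$|R_s|,\ |R'_s|=(1+o(1))\,\frac{\beta n}{2^{m+1}}\qquad\text{for all }s.\tag{4}$$

*Overlaps.* Now condition on both $G[A]$ and $G'[A']$, assuming (3). A vertex $v\in B\cap B'$ lies outside $A\cup A'$, so none of its edge variables has been exposed. By Lemma 4(b) and a union bound over $k$, its two labels differ with probability at most
$$m\cdot O\Big(\sqrt{m\sqrt\beta}+\varepsilon\Big)=O\big((m^6\beta)^{1/4}\big)=o(1).$$
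These events are independent over $v\in B\cap B'$. By Lemma 3 and (2), we may assume that
$$\sum_s|R_s\cap R'_s|=(1+o(1))\,\beta^2n/4.$$

Put $r_s=r(R_s,R'_s)$. By the last display and (4), the average of $r_s$ over all $2^m$ labels is $(1+o(1))\beta/2$. Apply (H2) to the random set $I$. Since $\gamma=o(\beta)$, we may assume that
$$\sum_{s\in I}r_s\ge\beta\omega/3.\tag{5}$$

### Stage 3: the signatures

Condition on $G[A\cup B]$, $G'[A'\cup B']$ and $I$, assuming (4) and (5). Fix $i,j\in C\cap C'$, possibly equal. No edge variable at $i$ or $j$ has been exposed. Consider
$$H(i,j)=\sum_{s\in I}\mathbf 1\{\sigma(i,R_s)\ne\sigma'(j,R'_s)\}.$$
The sets $R_s$ are disjoint, so each edge variable enters at most one of the signs $\sigma(i,R_s)$. Likewise, it enters at most one of the signs $\sigma'(j,R'_s)$. The summands therefore form a read-2 family. By Lemma 3, we may assume that, for all such $i,j$,
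$$|H(i,j)-\mathbb EH(i,j)|\le\gamma\omega/4,\tag{6}$$
where $\mathbb E$ is the conditional expectation.

If $i\ne j$, the two signs in each summand are independent, and each is within $O(\varepsilon)$ of uniform by Lemma 4(a). So (6) gives
$$\frac{H(i,j)}\omega\ge\frac12-O(\varepsilon)-\frac\gamma4>\frac{1-\gamma}2,$$
and the pair fails the test.

If $i=j$, Lemma 4(b) bounds the mean of the $s$-th summand by
$$\tfrac12\sqrt{1-r_s}+O(\varepsilon)\le\tfrac12-\tfrac14r_s+O(\varepsilon).$$
So (5) and (6) give
$$\frac{H(i,i)}\omega\le\frac12-\frac\beta{12}+O(\varepsilon)+\frac\gamma4<\frac{1-\gamma}2,$$
and the pair passes the test.

We have discarded at most $3+3m+2^{m+1}+n^2\le2n^2$ negligible events. Hence, with probability at least $1-2n^2q$, the round decides correctly every pair $(i,j)$ with $i,j\in C\cap C'$.

### Combining the rounds

In each round, two given vertices both lie in $C\cap C'$ with probability
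$$\Big(\frac{|C|(|C|-1)}{n(n-1)}\Big)^2\ge\frac{\beta^4}{17}.$$
The probability that this never happens is at most $(1-\beta^4/17)^T\le e^{-L^2/18}\le q$.

Suppose that every round is correct on $C\cap C'$, and that every two vertices lie together in $C\cap C'$ in some round. Then each pair $(i,j)$ with $i\ne j$ fails at least once. A pair $(i,i)$ is tested only when $i\in C\cap C'$, so it never fails. The algorithm therefore returns $\pi^*$.

The total failure probability is at most
$$(2T+1)n^2q\le\exp\big(3L-\gamma^2\omega/16\big)\le\exp(-\omega/\lambda^{15}).$$
The last step uses $\gamma^2/16\ge4\lambda^{-15}$ and $L\le\omega/\lambda^{15}$.

Finally, one round takes $O(n^2)$ arithmetic operations to compute the cutoffs and neighbour counts, and $O(n^2\omega)$ for the tests. Both $\omega$ and $T$ are polylogarithmic in $n$, so the running time is $\tilde O(n^2)$. This proves Theorem 2, and with it Theorem 1. ∎
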